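\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[lem]{Definition}
\newtheorem{ese}[lem]{Example}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ini}{in}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title[Foci and fixed tangent spaces]{Foci and fixed tangent spaces of varieties covered by $k$-spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14N20; Secondary 53A20, 13D40, 14J70}
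\keywords{Focal scheme, Gauss map, ruled variety, O-sequence, Fermat hypersurface}

\begin{abstract}
We consider projective varieties of dimension $n+k$ swept out by an $n$-dimensional family of $k$-spaces. For $k=1$, Mezzetti and Tommasi proved that the number of foci on a general line determines the dimension of the fixed tangent space along it. We find the exact relation between the focal degree and this dimension for every $k$. It follows from a complete list of the possible dimensions of the intersections and of the spans of the tangent spaces along a general flag. As an application, we show that smooth complex hypersurfaces of degree $e\geq2$ covered by $k$-spaces exist precisely in dimension $\geq ke$.
\end{abstract}
\maketitle

\section*{Introduction}
The foci of a family of linear spaces were used systematically by C.~Segre, and were given a modern treatment by Ciliberto and Sernesi (\cite{CS}). They are closely tied to the way in which the tangent space to the union of the family moves along one of its members. This link is well understood for varieties with degenerate Gauss map (\cite{AG}, \cite{MT2}) and for varieties ruled by lines (\cite{MT}). Our aim is to describe it for spaces of any dimension.

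Fix integers $k,n\geq1$ and $N>n+k$. We will call \emph{ruling} an irreducible $n$-dimensional subvariety $B\subset\mathbb G(k,N)$ whose members sweep out a variety $X$ of dimension $n+k$. In positive characteristic we also require the map from the incidence correspondence to $X$ to be separable. Let $\Lambda\in B$ be general. We denote by $h$ the degree of the divisorial part of the focal scheme on $\Lambda$, and by $k+f$ the dimension of the largest linear space tangent to $X$ along $\Lambda$.

The main theorem of Mezzetti and Tommasi (\cite[Theorem 0.1]{MT}) says that $f=h$ when $k=1$. For any $k$, one has $f=n$ if and only if $h=n$ (\cite{AG}, \cite[Theorem 0.2]{MT}). In the remaining cases \cite[\S4]{MT} gives only the inequality $f\leq h$, with an example in which it is strict. Our first result settles all cases.

\begin{thm}\label{thm:range}
There is a ruling $B\subset\mathbb G(k,N)$ of dimension $n$ with invariants $h$ and $f$ if and only if
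$$0\leq f\leq h\leq n\qquad\text{and}\qquad f\geq n+1-\binom{n-h+k}{k}.$$
\end{thm}

The two bounds for $f$ coincide when $k=1$ and when $h=n$, so both theorems just quoted are special cases.

Theorem \ref{thm:range} comes from a finer classification. Choose a general flag of linear spaces $\Lambda_0\subset\dots\subset\Lambda_k=\Lambda$, with $\dim\Lambda_j=j$. Let $k+f_j$ and $k+s_j$ be the dimensions of the intersection and of the span of the tangent spaces to $X$ at the general points of $\Lambda_j$. Thus $f_0=s_0=n$ and $f_k=f$. Put
$$m_j=f_{j-1}-f_j,\qquad \sigma_j=s_j-s_{j-1}\qquad(1\leq j\leq k),$$
and $\sigma_j=0$ for $j>k$. Let $a_1\geq\dots\geq a_r\geq1$ be the positive Kronecker indices of the characteristic map on the line $\Lambda_1$ (Definition \ref{def:char}). For smooth $X$, they are the positive degrees in the splitting of $\mathcal N_{X|\PP^N}(-1)$ on that line. We call $h,m_j,\sigma_j,a_i$ the \emph{characters} of the ruling.

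\begin{thm}\label{thm:char}
Non-negative integers $h$, $m_1,\dots,m_k$, $\sigma_1,\dots,\sigma_k$ and a possibly empty sequence $a_1\geq\dots\geq a_r\geq1$ are the characters of a ruling $B\subset\mathbb G(k,N)$ of dimension $n$ if and only if the following conditions hold:
\begin{enumerate}
\item[(i)] $m_1=n-h=a_1+\dots+a_r$, and $m_1+\dots+m_k\leq n$;
\item[(ii)] $r=\sigma_1\geq\sigma_2\geq\dots\geq\sigma_k$, and $\sigma_1+\dots+\sigma_k\leq N-n-k$;
\item[(iii)] $a_i=1$ for $r-\sigma_2<i\leq r$, and there are O-sequences
$$(1,a_i,m_{i2},\dots,m_{ik}),\qquad 1\leq i\leq r-\sigma_2,$$
such that $m_j=\sum_im_{ij}$ for $2\leq j\leq k$.
\end{enumerate}
When they hold, $X$ can be chosen non-degenerate in $\PP^N$. In particular, $(1,m_1,\dots,m_k)$ is always an O-sequence, and every O-sequence with $m_1+\dots+m_k\leq n$ occurs.
\end{thm}

It is natural to ask what makes $f$ smaller than $h$. For a hypersurface, the answer involves the scheme $Z\subset\Lambda$ residual to the divisorial part in the focal scheme. Let $z$ be the length of $Z\cap\Lambda_2$, and put $d=n-h$. For $0\leq z\leq\binom{d+1}2$, let $\rho$ be the largest integer with $\binom{\rho+1}2\leq z$, and set
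$$\delta_2=\binom{d+1}2-z,\qquad\delta_{j+1}=\delta_j^{\la j\ra}.$$

\begin{thm}\label{thm:hyp}
Let $N=n+k+1$ and $k\geq2$.
\begin{enumerate}
\item Non-negative integers $h,z,f$, with $h\leq n$, are the invariants of a ruling if and only if
$$z\leq\binom{d+1}2\qquad\text{and}\qquad d-\rho\leq h-f\leq\delta_2+\dots+\delta_k.$$
In particular, $X$ has a fixed tangent $\PP^{k+h}$ along $\Lambda$ if and only if $z=\binom{d+1}2$.
\item If $2\leq j\leq k$ and $Z\cap\Lambda_j=\emptyset$, then $f\leq n-jd$. Every pair $(h,f)$ satisfying this inequality and those of Theorem \ref{thm:range} occurs for a ruling with $Z\cap\Lambda_j=\emptyset$.
\end{enumerate}
\end{thm}

The criterion for $f=h$ applies in any codimension after a general projection (Remark \ref{rem:proj}). Part (2) has a consequence for smooth varieties.

\begin{thm}\label{thm:smooth}
Assume that the characteristic is $0$, and let $e\geq2$. There is a smooth hypersurface of degree $e$ and dimension $n+k$ covered by $k$-spaces if and only if $n+k\geq ke$. Every ruling of such a hypersurface satisfies
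$$h=n-e+1,\qquad n+1-\binom{k+e-1}{k}\leq f\leq n-k(e-1).$$
Each of these two bounds, whenever it is non-negative, is attained on a smooth hypersurface. The upper one is attained on the Fermat hypersurface.
\end{thm}

Let us indicate the closest results in other directions. The restriction of a linear system to general subspaces is governed by Green's theorem (\cite{Gr}; see \cite{GN} for a formulation in terms of linear spans). Bounds for the sections of a sheaf in terms of its splitting type are given in \cite{BR}. The bound in Theorem \ref{thm:range} is of this kind; the point of Theorem \ref{thm:char} is that it lists all the constraints on a ruling and realizes all the cases. Its proof adapts the generic initial ideal argument of Galligo and Bayer--Stillman (\cite[\S15.9]{E}). It also uses the correspondence between Borel-fixed sets of monomials and O-sequences, due to Murai (\cite{Mu}) and to Herzog, Sharifan and Varbaro (\cite{HSV}).

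For $j=k$, Theorem \ref{thm:hyp}(2) amounts to the following: a base point free space of forms of degree $d$ on $\PP^k$, whose linear syzygies generate the syzygy bundle at a general point, has dimension at least $kd+1$. If they generate it everywhere, this follows from the non-negativity of a Segre class, and we claim no novelty for that case; see Yang \cite{Y} for lower bounds on the number of generators in that setting. Finally, the inequality $\dim X\geq ke$ sharpens the classical $\dim X\geq2k$. For linear spaces on smooth varieties and hypersurfaces we refer to \cite{L} and \cite{BeR}.

In Section \ref{sec:char} we express the invariants in terms of the characteristic map. In Section \ref{sec:flag} we prove that the conditions of Theorem \ref{thm:char} are necessary. In Section \ref{sec:constr} we construct the rulings, and complete the proofs of Theorems \ref{thm:char} and \ref{thm:range}. Section \ref{sec:hyp} deals with hypersurfaces. It ends with an example showing that even the whole focal scheme does not determine $f$.

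\section*{Notation}
The ground field $\KK$ is algebraically closed. Its characteristic is arbitrary, except in Theorem \ref{thm:smooth}.

We write $\PP^N=\PP(V)$, and $\hat\Lambda\subset V$ for the vector space over a linear space $\Lambda$. The embedded tangent space to $X$ at $x$ is $\mathbb T_xX$.

$S_d$ is the space of forms of degree $d$ in $x_0,\dots,x_k$. If $M$ is a set of monomials of the same positive degree, $\la M\ra$ is its span, and $m_j(M)$ is the number of its elements whose variable of largest index is $x_j$.

A sequence $(1,b_1,\dots,b_k)$ is an \emph{O-sequence} if it counts, degree by degree, the elements of a set of monomials closed under taking divisors. By Macaulay's theorem (\cite[Theorem 4.2.10]{BH}), this set can be taken to be the complement of a lexsegment ideal in $b_1$ variables, and the condition is equivalent to $0\leq b_{j+1}\leq b_j^{\la j\ra}$ for $j\geq1$. Here, if $b=\sum_{i=1}^j\binom{c_i}i$ with $c_j>\dots>c_1\geq0$, then $b^{\la j\ra}=\sum_{i=1}^j\binom{c_i+1}{i+1}$. This is an increasing function of $b$, and $0^{\la j\ra}=0$.

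\section{Characteristic map}\label{sec:char}
Let $\Lambda$ be a general member of a ruling $B$, and put
$$A=\hat\Lambda,\qquad W=V/A,\qquad T=T_\Lambda B\subset\Hom(A,W).$$
Evaluation gives a linear map $\chi:A\otimes T\to W$. We write $\chi_x:T\to W$ for the map induced by $x\in A$, and $E_x$ for its image. As a map of sheaves on $\Lambda$,
$$\chi:T\otimes\cO(-1)\longrightarrow W\otimes\cO$$
is, up to twist, the characteristic map of $B$ (\cite[\S1]{MT}). Its minors of order $n$ define the focal scheme. The image of the differential at $(\Lambda,x)$ of the map from the incidence correspondence to $\PP^N$ is spanned by the directions in $\Lambda$ and by $E_x$. Hence, for general $x\in\Lambda$, the map $\chi_x$ is injective and $\widehat{\mathbb T_xX}/A=E_x$.

We will call \emph{regular} any linear map $\chi:A\otimes T\to W$, with $\dim A=k+1$ and $\dim T=n$, such that $\chi_x$ is injective for general $x$. The constructions below apply to any regular map, with $\Lambda=\PP(A)$. We put $c=\dim W-n$; for a ruling, $c=N-n-k$.

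Let $\Delta$ be the greatest common divisor of the minors of order $n$. Put $h=\deg\Delta$ and $d=n-h$. The quotients of the minors by $\Delta$ define the \emph{residual scheme} $Z$, which has codimension at least $2$ or is empty. Let $\cC$ be the cokernel of $\chi$, and let $\cQ$ be the quotient of $\cC$ by its torsion. We get an exact sequence
\begin{equation}\label{eq:EQ}
0\longrightarrow\cE\longrightarrow W\otimes\cO\longrightarrow\cQ\longrightarrow0,
\end{equation}
with $\cE$ reflexive of rank $n$, and $\chi$ factors through a map $\alpha:T\otimes\cO(-1)\to\cE$. Outside $Z$, the minors divided by $\Delta$ are the Pl\"ucker coordinates of a subbundle of $W\otimes\cO$. This subbundle is $\cE$, since both are saturated and they agree generically. So outside $Z$ we have $\det\cE\cong\cO(-d)$ and $\det\alpha=\Delta$.

\begin{Def}\label{def:char}
For a general flag $(\Lambda_j)$, let $F_j$ be the space of the vectors of $W$ which lie in $E_x$ for general $x\in\Lambda_j$. We set
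$$f_j=\dim F_j,\qquad s_j=\dim\chi(\hat\Lambda_j\otimes T),$$
and define $f,m_j,\sigma_j$ as in the Introduction. The line $L=\Lambda_1$ misses $Z$, so
$$\cQ_L\cong\cO_L(a_1)\oplus\dots\oplus\cO_L(a_c),\qquad a_1\geq\dots\geq a_c\geq0.$$
The positive terms $a_1,\dots,a_r$ are the \emph{indices} of $\chi$.
\end{Def}

The first equality in the next proposition is, in substance, the theorem of Mezzetti and Tommasi.

\begin{prop}\label{prop:line}
We have $f_1=h$, $a_1+\dots+a_r=d$, and $r=\sigma_1\geq\dots\geq\sigma_k$. The map $W\to H^0(\cQ_L)$ is surjective.
\end{prop}
\begin{proof}
The summands of $\cE_L$ have degree $\leq0$ by \eqref{eq:EQ}, and degree $\geq-1$ because $\alpha$ is generically surjective on $L$. Hence $\cE_L\cong\cO^h\oplus\cO(-1)^d$. This gives $f_1=h^0(\cE_L)=h$, $\deg\cQ_L=d$ and $H^1(\cE_L)=0$, whence the surjectivity.

The linear forms on $W$ vanishing on $\chi(\hat L\otimes T)$ make up $H^0(\cQ_L^*)$, which has dimension $c-r$. So $s_1=n+r$.

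Finally, $\sigma_j$ is the rank of $\chi_x$, for general $x$, modulo $\chi(\hat\Lambda_{j-1}\otimes T)$. It therefore cannot increase with $j$.
\end{proof}

We will regard the vectors of $W$ as vector-valued forms on $\Lambda$. Let $t_1,\dots,t_n$ be a basis of $T$, put $P=\bigwedge^{n+1}W$, and define
$$u_w(x)=\Delta(x)^{-1}\,w\wedge\chi_xt_1\wedge\dots\wedge\chi_xt_n,\qquad U=\{u_w\mid w\in W\}\subset P\otimes S_d.$$
The map $w\mapsto u_w$ embeds $\cQ$ in $P\otimes\cO(d)$, as a subbundle outside $Z$. The form $u_w$ vanishes on $\Lambda_j$ exactly when $w\in F_j$, so
\begin{equation}\label{eq:restr}
\dim U|_{\Lambda_j}=n+c-f_j.
\end{equation}
If $c=1$, then $U\subset S_d$ is the linear system, without fixed part, which defines the map $x\mapsto E_x$. For a ruling, this is the restriction of the Gauss map to $\Lambda$. The base scheme of $U$ is $Z$, and $\cQ=\cI_Z(d)$.

\begin{rem}\label{rem:proj}
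If $c\geq2$, projection from a general point of $\PP^N$ takes $B$ to a ruling with the same $h$ and $f$. Indeed, it replaces $W$ by $W/\la w\ra$, with $w$ general. By a dimension count, the points of $\Lambda\smallsetminus Z$ where $w$ lies in the fibre of $\cE$ form a set of codimension at least $c$. So the new map is regular, and the new sheaf $\cE$ is isomorphic to the old one outside codimension $2$. Both are reflexive, hence they are isomorphic. It remains to note that $h=n+c_1(\cE)$ and $f=h^0(\cE)$.
\end{rem}

\section{Tangent spaces along a general flag}\label{sec:flag}
A space of forms, possibly vector-valued, is \emph{Borel-fixed} if it is preserved by all the substitutions $x_j\mapsto x_j+\lambda x_i$, with $i<j$ and $\lambda\in\KK$. A set $M$ of monomials is \emph{strongly stable} if $x_i\mu/x_j\in M$ whenever $\mu\in M$, $x_j$ divides $\mu$ and $i<j$. In that case $\la M\ra$ is Borel-fixed. We recall the following result, with the proof of \cite{HSV}.

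\begin{lem}[{\cite[Proposition 3.8]{Mu}, \cite[\S2]{HSV}}]\label{lem:HSV}
Let $a\geq1$. If $M\subset S_a$ is a non-empty set of monomials with Borel-fixed span, then $(m_0(M),\dots,m_k(M))$ is an O-sequence. Every O-sequence $(1,a,b_2,\dots,b_k)$ arises in this way from a strongly stable $M\subset S_a$.
\end{lem}
\begin{proof}
To $x_{i_1}\cdots x_{i_a}$, with $i_1\leq\dots\leq i_a$, associate $y_1^{i_1}y_2^{i_2-i_1}\cdots y_a^{i_a-i_{a-1}}$, which has degree $i_a$. This is a bijection onto the monomials of degree $\leq k$ in $y_1,\dots,y_a$. Division by $y_l$, when possible, corresponds to replacing $x_i$ by $x_{i-1}$ throughout, successively for $i=i_l,\dots,k$. Each replacement is the top coefficient in $\lambda$ of a substitution $x_i\mapsto x_i+\lambda x_{i-1}$, so it preserves $M$. This proves the first assertion.

Lowering a single index $i_l$ by one corresponds to replacing one factor $y_l$ by $y_{l+1}$, where $y_{a+1}=1$. This preserves the complement of a lexsegment ideal, which proves the second assertion.
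\end{proof}

We also need a standard fact on pencils of linear maps.

\begin{lem}\label{lem:pencil}
Let $\beta_0,\beta_1$ be linear maps such that $\rank(\beta_0+\lambda\beta_1)\leq\rank\beta_0$ for all $\lambda$. For every $v_0\in\ker\beta_0$ there are $v_1,v_2$ with $\beta_1v_0=-\beta_0v_1$ and $\beta_1v_1=-\beta_0v_2$.
\end{lem}
\begin{proof}
Near $\lambda=0$ the rank is constant, so the kernels form a vector bundle. Extend $v_0$ to a local section $v_0+\lambda v_1+\lambda^2v_2+\cdots$.
\end{proof}

\begin{prop}\label{prop:nec}
The characters of a ruling satisfy conditions (i), (ii) and (iii) of Theorem \ref{thm:char}.
\end{prop}
\begin{proof}
Conditions (i) and (ii) follow from Proposition \ref{prop:line}, since $f_k\geq0$ and $s_k\leq n+c$. Condition (iii) is automatic if $k=1$. It is clear if $d=0$, because $E_x$ is then constant for general $x$. So assume $k\geq2$ and $d\geq1$.

Choose general coordinates on $\Lambda$, and take
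$$\Lambda_j=\{x_{j+1}=\dots=x_k=0\},\qquad L=\Lambda_1,\qquad p=(1,0,\dots,0).$$
Give $x_j$ the weight $(d+1)^j$. Distinct monomials of degree $d$ have distinct weights, and they are compared first by the exponent of $x_k$, then by that of $x_{k-1}$, and so on. For such a monomial $\mu$, let $P_\mu\subset P$ be the space of the coefficients of $\mu$ in those elements of $U$ which contain no lighter monomial. Put
$$\ini(U)=\bigoplus_\mu P_\mu\otimes\mu.$$
The monomials in $x_0,\dots,x_j$ are lighter than all the others. So \eqref{eq:restr} gives, for $j\geq1$,
\begin{equation}\label{eq:m}
m_j=\sum\dim P_\mu,
\end{equation}
where the sum is over the $\mu$ whose variable of largest index is $x_j$.

\smallskip
\emph{Step 1: $\ini(U)$ is Borel-fixed.}
Let $\omega\in\bigwedge^{\dim U}(P\otimes S_d)$ be a Pl\"ucker vector of $U$. Its non-zero component of lowest weight, $\omega_0$, is a Pl\"ucker vector of $\ini(U)$. Since the coordinates are general, no change of coordinates produces in $\omega$ a component of smaller weight. For $i<j$, the substitution $x_j\mapsto x_j+\lambda x_i$ acts on the exterior power as $\sum_\nu\lambda^\nu D_\nu$. Here $D_0$ is the identity, and $D_\nu$ lowers weights by exactly $\nu((d+1)^j-(d+1)^i)$. As $\lambda$ is arbitrary, no $D_\nu\omega$ has a component lighter than $\omega_0$. Hence $D_\nu\omega_0=0$ for $\nu\geq1$, and $\omega_0$ is fixed.

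\smallskip
\emph{Step 2: the indices.}
For $\nu\geq0$, let $G_\nu\subset P$ be the space of values at $p$ of the sections of $\cQ_L(-\nu)\subset P\otimes\cO_L(d-\nu)$. Then
$$G_0\supset G_1\supset\cdots,\qquad\dim G_\nu=\#\{i\leq c\mid a_i\geq\nu\}.$$
We claim that
\begin{equation}\label{eq:G}
P_\mu\subset G_\nu\quad\text{if $\mu$ has degree $\nu$ in $x_1,\dots,x_k$,}
\end{equation}
with equality for $\mu=x_0^{d-\nu}x_1^\nu$.

Let $u\in U$ have lightest monomial $\mu=x_0^{b_0}\cdots x_k^{b_k}$. Then $u$ is divisible by $x_k^{b_k}$. Divide and restrict to $\Lambda_{k-1}$; then divide by $x_{k-1}^{b_{k-1}}$ and restrict again, and continue until $L$ is reached. Finally divide by $x_1^{b_1}$. Outside $Z$, the form $u$ takes its values in the subbundle $\cQ(-d)$ of $P\otimes\cO$. This is a closed condition, so it is preserved at each division and restriction. The result is thus a section of $\cQ_L(-\nu)$, and its value at $p$ is the coefficient of $\mu$ in $u$. This proves the inclusion.

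Conversely, if $v$ is a section of $\cQ_L(-\nu)$, then $x_1^\nu v$ is the restriction of an element of $U$, by Proposition \ref{prop:line}. This proves the equality.

\smallskip
\emph{Step 3: the span along a plane.}
We will find a subspace $G'$ such that
\begin{equation}\label{eq:Gprime}
G_2\subset G'\subset G_1,\qquad\dim G'=r-\sigma_2,\qquad P_\mu\subset G'\ \text{ if }\mu\notin\KK[x_0,x_1].
\end{equation}
Write $\chi_x=\sum x_i\chi_i$. The map $w\mapsto u_w(p)$ identifies $W/\chi_0T$ with $G_0$. Let $\psi_i:T\to G_0$ be induced by $\chi_i$. The elements of $U$ vanishing at $p$ are the $u_{\chi_0t}$, with $t\in T$. Since $\chi_xt\in E_x$, we have
\begin{equation}\label{eq:syz}
x_0u_{\chi_0t}=-\sum_{i\geq1}x_iu_{\chi_it}.
\end{equation}
So the coefficient of $x_0^{d-1}x_i$ in $u_{\chi_0t}$ is $-\psi_it$, for $i\geq1$. In particular
$$G_1=\psi_1T,\qquad P_{x_0^{d-1}x_2}\subset\psi_2(\ker\psi_1).$$
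Consider the subspace
$$T'=\{t\mid\chi_2t\in\chi_0T+\chi_1T\}=\{t\mid\psi_2t\in\psi_1T\},$$
which has codimension $\sigma_2$ in $T$, and put $G'=\psi_1T'$.

The dimension of $\chi(\hat L'\otimes T)$ is at most $s_1$ for every line $L'\subset\Lambda$. Hence Lemma \ref{lem:pencil} applies to $\beta_0(t',t)=\chi_0t'-\chi_1t$, both with $\beta_1(t',t)=\chi_2t'$ and with $\beta_1(t',t)=\chi_2t$. It yields
\begin{equation}\label{eq:Tprime}
\chi_0t'=\chi_1t\quad\Longrightarrow\quad t,t'\in T'.
\end{equation}
Thus $\ker\psi_1\subset T'$, and $G'$ has codimension $\sigma_2$ in $G_1$.

If $d=1$, then $G_2=0$. If $d\geq2$, an element of $G_2$ is the coefficient of $x_0^{d-2}x_1^2$ in some $u_{\chi_0t}$ with $\psi_1t=0$. Write $\chi_1t=\chi_0t'$. Using \eqref{eq:syz} twice, we find on $L$
$$x_0^2u_{\chi_0t}=-x_0x_1u_{\chi_0t'}=x_1^2u_{\chi_1t'}.$$
So this coefficient is $\psi_1t'$, which lies in $G'$ by \eqref{eq:Tprime}. Hence $G_2\subset G'$.

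Lemma \ref{lem:pencil} also applies to $\psi_1+\lambda\psi_2$, whose rank is at most $s_1-n=\rank\psi_1$. For $t\in\ker\psi_1$ it gives $t',t''$ with $\psi_2t=-\psi_1t'$ and $\psi_2t'=-\psi_1t''$. Then $t'\in T'$, and so $\psi_2t\in G'$. Together with Step 1, this shows that
$$P_{x_0^{d-1}x_j}\subset P_{x_0^{d-1}x_2}\subset G'\qquad(j\geq2).$$
For every other $\mu\notin\KK[x_0,x_1]$ we have $P_\mu\subset G_2$, by \eqref{eq:G}. This proves \eqref{eq:Gprime}.

\smallskip
\emph{Step 4: conclusion.}
Refine the chain $\dots\subset G_2\subset G'\subset G_1\subset G_0$ to a complete flag $0=H_0\subset\dots\subset H_c=G_0$. For $1\leq i\leq c$, let
$$M_i=\{\mu\mid P_\mu\cap H_i\neq P_\mu\cap H_{i-1}\}.$$
The span of $M_i$ is the image of $\ini(U)\cap(H_i\otimes S_d)$ in $(H_i/H_{i-1})\otimes S_d\cong S_d$. By Step 1 it is Borel-fixed. By Step 2, $x_0^{d-\nu}x_1^\nu\in M_i$ if and only if $\nu\leq a_i$. Put $m_{ij}=m_j(M_i)$. Lemma \ref{lem:HSV} shows that $(1,a_i,m_{i2},\dots,m_{ik})$ is an O-sequence.

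Each $\mu$ belongs to exactly $\dim P_\mu$ of the sets $M_i$, so \eqref{eq:m} gives $m_j=\sum_im_{ij}$. If $i>r-\sigma_2$, then $G'\subset H_{i-1}$. By \eqref{eq:Gprime} we then have $a_i\leq1$, and $m_{ij}=0$ for $j\geq2$. This is condition (iii).
\end{proof}

\section{Varieties with assigned characters}\label{sec:constr}
We first pass from regular maps to rulings. A \emph{simple coordinate} of $\chi$ is a linear form $\xi$ on $W$ such that $\xi(\chi_xt)=\ell(x)\theta(t)$, for some non-zero $\ell\in A^*$ and $\theta\in T^*$.

\begin{prop}\label{prop:real}
Let $\chi:A\otimes T\to W$ be a surjective regular map with a simple coordinate. Let $N>n+k$ and $N\geq k+\dim W$. Then there is a ruling of a non-degenerate variety $X\subset\PP^N$ with the same characters and the same focal scheme as $\chi$.
\end{prop}
\begin{proof}
Put $q=N-k-\dim W$ and $V=A\oplus W\oplus\KK^q$. For $t\in T$, define $\Lambda(t)$ by
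$$\hat\Lambda(t)=\{(x,\ \chi_xt,\ \ell(x)\theta(t)^2,\dots,\ell(x)\theta(t)^{q+1})\mid x\in A\}.$$
The linear map $T\to\Hom(A,W)$ is injective. So $t\mapsto\Lambda(t)$ embeds $T$ in the affine chart $\Hom(A,W\oplus\KK^q)$ of $\mathbb G(k,N)$. Let $B$ be the closure of the image. Its characteristic map at $\Lambda(t)$ is the composition of $\chi$ with the injective linear map
$$w\longmapsto(w,\ 2\theta(t)\xi(w),\dots,(q+1)\theta(t)^q\xi(w)).$$
It is regular, so $B$ is a ruling, and it has the characters and the focal scheme of $\chi$. Since $\chi$ is surjective, the $N+1$ coordinates above are linearly independent polynomials in $(x,t)$. Hence $X$ is non-degenerate.
\end{proof}

Regular maps with the same $A$ can be added, by taking the direct sums of the spaces $T$ and of the spaces $W$. The spaces $E_x$ and the sheaves $\cQ$ are then added too. So the numbers $n,h,f_j,s_j$ are additive, and the lists of indices are joined. We will use two kinds of summands, both surjective and with a simple coordinate.

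\begin{ese}\label{ex:C}
For $0\leq j\leq k$, let $C_j$ be the map with $T=\KK$, $W=\KK^{j+1}$ and $\chi_xt=(x_0t,\dots,x_jt)$. The map $C_0$ has $h=f=1$ and no index, and all its $m_i$ and $\sigma_i$ vanish. For $j\geq1$, the map $C_j$ has $h=f=0$ and the single index $1$. Its other non-zero characters are $m_1=1$ and $\sigma_1=\dots=\sigma_j=1$.
\end{ese}

\begin{ese}\label{ex:tree}
Call two distinct monomials $\mu,\mu'$ \emph{adjacent} if $x_i\mu=x_j\mu'$ for some $i,j$. Let $M\subset S_a$, with $a\geq1$, be a set of monomials with no common factor, which is connected for this relation. Choose a spanning tree of $M$ and orient its edges. Let $W$ have a basis $(w_\mu)_{\mu\in M}$, and let $T$ have the edges as a basis. Define a map $C_M$ by sending the edge $(\mu,\mu')$, where $x_i\mu=x_j\mu'$, to
$$x_iw_\mu-x_jw_{\mu'}.$$
At a point $x$ with non-zero coordinates this is, after rescaling the bases, the boundary map of the tree. So it is injective, and its image is the kernel of the linear form $w_\mu\mapsto\mu(x)$. Thus $C_M$ is regular, with
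$$\dim T=\#M-1,\qquad c=1,\qquad U=\la M\ra,\qquad d=a,\qquad f=0.$$
Its only index is $a$, and $(\sigma_1,\dots,\sigma_k)=(1,0,\dots,0)$. In particular it is surjective. The coordinate corresponding to a leaf of the tree is simple.

Suppose that $M\subset S_a$ is strongly stable, with $m_1(M)=a$. Then $M$ is connected and contains $x_0^a$ and $x_1^a$, so $C_M$ is defined. The triangular group which preserves $\la M\ra$ moves the flag $\{x_{j+1}=\dots=x_k=0\}$ in a dense orbit. We may therefore use this flag to compute the general restrictions of $U$. By \eqref{eq:restr}, the characters $m_j$ of $C_M$ are the numbers $m_j(M)$.
\end{ese}

\begin{proof}[Proof of Theorem \ref{thm:char}]
The conditions are necessary by Proposition \ref{prop:nec}. Assume that they hold. For $i\leq r-\sigma_2$, Lemma \ref{lem:HSV} gives a strongly stable set $M_i\subset S_{a_i}$ with sequence $(1,a_i,m_{i2},\dots,m_{ik})$. Consider
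$$\chi=\bigoplus_{i=1}^{r-\sigma_2}C_{M_i}\ \oplus\ \bigoplus_{j=2}^kC_j^{\oplus(\sigma_j-\sigma_{j+1})}\ \oplus\ C_0^{\oplus(n-m_1-\dots-m_k)}.$$
By additivity, it has $\dim T=n$ and the prescribed characters. Moreover $\dim W=n+\sum\sigma_j\leq N-k$. Proposition \ref{prop:real} gives the required ruling, with $X$ non-degenerate.

For the last assertion, represent the O-sequences of (iii) by sets of monomials in disjoint sets of variables, and add $\sigma_2$ further variables. The union, together with $1$, is closed under taking divisors, and it is counted by $(1,m_1,\dots,m_k)$. Conversely, an O-sequence with $m_1>0$ and $\sum m_j\leq n$ satisfies (i)--(iii) with $h=n-m_1$, $r=1$, $a_1=m_1$ and $\sigma_2=0$. If $m_1=0$, take $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
We have $n-f=m_1+\dots+m_k$ and $m_1=d$. The termwise largest O-sequence with $m_1=d$ is given by $m_j=\binom{d+j-1}j$, and for it the sum is $\binom{d+k}k-1$. Lowering the last non-zero term of an O-sequence by one leaves an O-sequence. So the sum takes exactly the values from $d$ to $\binom{d+k}k-1$. By Theorem \ref{thm:char}, the only further constraint is $f\geq0$.
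\end{proof}

\section{Hypersurfaces}\label{sec:hyp}
The upper bounds for $f$ in Theorem \ref{thm:hyp} rest on a vanishing result. The proof of its second part is a comparison of Koszul complexes, of the kind familiar from linkage.

\begin{prop}\label{prop:van}
Let $\chi$ be a regular map, with $k\geq2$. Then
$$H^0(\cQ(-h-1))=0.$$
If $Z$ is empty, then also
$$H^0\bigl((\Sym^{k-1}\cQ)(-h-1)\bigr)=0.$$
\end{prop}
\begin{proof}
By Cramer's rule, $\Delta\alpha^{-1}:\cE(-h)\to T\otimes\cO(-1)$ is a morphism outside $Z$. It extends to $\Lambda$, because the target is locally free and $Z$ has codimension at least $2$. So multiplication by $\Delta$ on $W\otimes\cO$ induces a map $\cQ(-h)\to\cC$. This map is injective, since its composition with $\cC\to\cQ$ is multiplication by $\Delta$. On the other hand $H^0(\cC(-1))=0$, because $H^0(\cO(-1))=H^1(\cO(-2))=0$. This proves the first assertion.

Suppose that $Z$ is empty, so that $\cE$ is a subbundle of $W\otimes\cO$. Consider the Koszul complexes $K_\bullet$ and $K'_\bullet$ of the maps $\cE\to W\otimes\cO$ and $\chi$, with terms
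$$K_i=\textstyle\bigwedge^i\cE\otimes\Sym^{k-1-i}W,\qquad K'_i=\bigwedge^iT\otimes\cO(-i)\otimes\Sym^{k-1-i}W,$$
for $0\leq i\leq k-1$. The first is a resolution of $\Sym^{k-1}\cQ$. The maps $\bigwedge^i\alpha$ define a morphism $K'_\bullet\to K_\bullet$, which is generically an isomorphism. In local frames, the entries of $\Delta\cdot(\bigwedge^i\alpha)^{-1}$ are, up to units, minors of $\alpha$ of order $n-i$. So these maps are defined everywhere. They commute with the differentials, because they do so generically. We obtain morphisms of complexes
$$K_\bullet(-h-1)\longrightarrow K'_\bullet(-1)\longrightarrow K_\bullet(-1),$$
whose composition is multiplication by $\Delta$.

The terms of the middle complex are sums of copies of $\cO(-1),\dots,\cO(-k)$, which have no cohomology on $\PP^k$. Hence its hypercohomology vanishes. It follows that multiplication by $\Delta$ is zero on $H^0((\Sym^{k-1}\cQ)(-h-1))$. It is also injective, so this space is zero.
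\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
If $d=0$, then $Z$ is empty and $f=h=n$, and the statement follows from Theorem \ref{thm:range}. Assume $d\geq1$. We begin with the inequalities.

Fix $j\geq2$ and a general point $p\in\Lambda_j$. Let $\bar T$ be a complement of $\chi_p^{-1}(F_j)$ in $T$. The induced map $\hat\Lambda_j\otimes\bar T\to W/F_j$ is regular, with $\dim\bar T=n-f_j$. Its image at a general $x\in\Lambda_j$ is the hyperplane $E_x/F_j$. The system $U|_{\Lambda_j}$ has no fixed part, so it is the linear system of this new map. Hence the new map has focal degree $n-f_j-d=h-f_j$, and its sheaf $\cQ$ is $\cI_{Z\cap\Lambda_j}(d)$. We apply Proposition \ref{prop:van} to it.

If $Z\cap\Lambda_j=\emptyset$, the second vanishing gives $(j-1)d\leq h-f_j$. So $f\leq f_j\leq n-jd$, which is the inequality in (2).

Now take $j=2$, and let $\cI$ be the ideal sheaf of $Z\cap\Lambda_2$ in $\Lambda_2$. Since $h-f_2=m_2$, the first vanishing reads $H^0(\cI(d-m_2-1))=0$. If $m_2<d$, this forces $z\geq\binom{d-m_2+1}2$. In all cases, then,
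$$h-f\geq m_2\geq d-\rho.$$
Next consider the exact sequences
$$0\longrightarrow\cI(i-1)\longrightarrow\cI(i)\longrightarrow\cO_L(i)\longrightarrow0.$$
By Proposition \ref{prop:line}, the last map is surjective on sections for $i=d$, hence for all $i\geq d$. So $H^1(\cI(d-1))$ injects into $H^1(\cI(i))$ for all $i\geq d$, and is zero by Serre vanishing. Using \eqref{eq:restr}, we get
$$0\leq m_2=\dim U|_{\Lambda_2}-\dim U|_L\leq h^0(\cI(d-1))=\binom{d+1}2-z=\delta_2.$$
By Theorem \ref{thm:char}, it follows that $m_j\leq\delta_j$ for all $j\geq2$. As $h-f=m_2+\dots+m_k$, the inequalities in (1) are proved.

We turn to existence. It is enough to find a connected set $M\subset S_d$ with no common factor, having
$$\#M=n+1-f=d+1+(h-f)$$
and a base scheme of the required kind. Indeed, Proposition \ref{prop:real}, applied to $C_M\oplus C_0^{\oplus f}$, then gives a ruling with invariants $h,f$ and with $U=\la M\ra$.

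For (2), start from the $jd+1$ monomials $x_0^{d-\nu}x_i^\nu$, where $0\leq\nu\leq d$ and $1\leq i\leq j$. They form a connected set, whose base locus has codimension $j+1$ or is empty. Adding adjacent monomials one at a time, we reach any cardinality up to $\binom{d+k}k$.

For (1), suppose first that $h-f\geq\delta_2$. By lowering the last terms of $(1,d,\delta_2,\dots,\delta_k)$ we find an O-sequence $(1,d,\delta_2,m_3,\dots,m_k)$ with $\delta_2+m_3+\dots+m_k=h-f$. Let $M\subset S_d$ be a corresponding strongly stable set. As in Example \ref{ex:tree}, its general plane section can be computed on the plane $x_3=\dots=x_k=0$. There the base scheme is supported at $(0:0:1)$. On setting $x_2=1$, its ideal contains $(x_0,x_1)^d$ and, by strong stability, exactly $\delta_2$ monomials of smaller degree. So its length is $\binom{d+1}2-\delta_2=z$.

Suppose finally that $d-\rho\leq h-f<\delta_2$; then $\rho<d$. We use only the variables $x_0,x_1,x_2$, so that the base scheme is a cone over a plane scheme, and we set $x_2=1$. Write $z=\binom{\rho+1}2+\rho-i$, with $0\leq i\leq\rho$. The ideal
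$$J=(x_0,x_1)^{\rho+1}+(x_0^\rho,x_0^{\rho-1}x_1,\dots,x_0^{\rho-i}x_1^i)\subset\KK[x_0,x_1]$$
has colength $z$. It is generated by the path of adjacent monomials
$$x_0^d,\ \dots,\ x_0^\rho,\ \dots,\ x_0^{\rho-i}x_1^i,\ x_0^{\rho-i}x_1^{i+1},\ \dots,\ x_1^{\rho+1},\ \dots,\ x_1^d,$$
which has $d+1+(d-\rho)$ elements. Altogether $J$ contains $d+1+\delta_2$ monomials of degree at most $d$. Add the missing ones in order of increasing degree, until there are $d+1+h-f$. The set stays connected, since each new monomial is the product of an old one by $x_0$ or $x_1$. Homogenizing to degree $d$, we obtain $M$. It contains $x_0^d$ and $x_1^d$, so its base scheme in the plane is the one defined by $J$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Let $X$ be a smooth hypersurface of degree $e$ and dimension $n+k$, covered by an irreducible closed family of $k$-spaces. If the family has dimension greater than $n$, a general hyperplane section of it has a component which still covers $X$. So the family contains a ruling $B$, and $B$ can be chosen to meet any given dense open subset of the family.

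The system $U$ is spanned by the restrictions to $\Lambda$ of the partial derivatives of the equation of $X$, which have no common zero. Hence $d=e-1$ and $Z=\emptyset$. The bounds for $f$ follow from Theorem \ref{thm:range} and, for $k\geq2$, from Theorem \ref{thm:hyp}(2). Since $f\geq0$, they give $n+k\geq ke$.

Assume now that $n+k\geq ke$, and put $N=n+k+1$. Let $X$ be the Fermat hypersurface $\sum_{i=0}^Ny_i^e=0$. For distinct $b_0,\dots,b_N\in\KK$, write
\begin{equation}\label{eq:frac}
\Pi(\lambda)=\prod_{i=0}^N(\lambda-b_i),\qquad\frac1{\Pi(\lambda)}=\sum_{i=0}^N\frac{R_i}{\lambda-b_i}.
\end{equation}
By the classical identity of Euler and Lagrange, that is, by the residue theorem, $\sum R_i\gamma(b_i)=0$ for every polynomial $\gamma$ of degree at most $N-1$. Choose $y_i$ with $y_i^e=R_i$. As $ke\leq N-1$, the $k$-space
\begin{equation}\label{eq:planes}
\{(y_0g(b_0):\dots:y_Ng(b_N))\mid 0\neq g\in\KK[\lambda],\ \deg g\leq k\}
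\end{equation}
lies on $X$. It contains the point $(y_0:\dots:y_N)$. So these spaces cover a dense subset of $X$, provided that the map $(b_i)\mapsto(R_i)$ dominates the hyperplane $\sum R_i=0$ of $\KK^{N+1}$.

Let $(v_i)$ be in the kernel of the differential of this map, and put $\Phi=\sum R_iv_i/(\lambda-b_i)$. Differentiating \eqref{eq:frac} in the direction $(v_i)$, we get
$$\frac1\Pi\sum_i\frac{v_i}{\lambda-b_i}=-\frac{d\Phi}{d\lambda}.$$
The left side vanishes to order at least $N+2$ at infinity. Since $\Phi(\infty)=0$ and the characteristic is $0$, the function $\Phi$ vanishes there to order at least $N+1$. So the polynomial $\Pi\Phi$ is constant. Its value at $b_i$ is $v_i$, hence all the $v_i$ are equal. The differential therefore has rank $N$, and the map is dominant.

Thus some component of the closure of the family \eqref{eq:planes} covers $X$, and it contains a ruling whose general member has the form \eqref{eq:planes}. On such a space, $U$ is spanned by the forms $g\mapsto g(b_i)^{e-1}$. They are linear combinations of the $k(e-1)+1$ coefficients of $g^{e-1}$. By \eqref{eq:restr}, $f\geq n-k(e-1)$, so the upper bound is attained.

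Finally, suppose that $n+1\geq\binom{k+e-1}k$, and let $X$ be a general hypersurface of degree $e$ containing a given $k$-space $\Lambda$. The restrictions to $\Lambda$ of its $n+1$ normal derivatives are general forms, so they span $S_{e-1}$. Hence $X$ is smooth along $\Lambda$, and it is smooth elsewhere by Bertini's theorem. The bundle $\mathcal N_{\Lambda|X}$ is the kernel of the resulting map $\cO(1)^{n+1}\to\cO(e)$. It has no $H^1$, because this map is surjective on sections. It is globally generated, because the syzygies of $(x_0,\dots,x_k)^{e-1}$ are generated by linear ones. So the deformations of $\Lambda$ in $X$ are unobstructed and cover $X$. The condition $U=S_{e-1}$ is open, hence it holds for the general member of a suitable ruling. By \eqref{eq:restr}, that ruling attains the lower bound.
\end{proof}

By Theorem \ref{thm:hyp}, the focal scheme of a ruled hypersurface decides whether $f=h$. When $f<h$, it need not determine $f$.

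\begin{ese}
Let $k\geq2$, $d\geq1$ and $n\geq kd$. Take any $f\geq0$ with
$$n+1-\binom{d+k}k\leq f\leq n-kd.$$
In the construction for Theorem \ref{thm:hyp}(2), with $j=k$, add the monomials in order of decreasing exponent of $x_0$. Choose the tree by joining each $\mu\neq x_0^d$ to a monomial $x_0\mu/x_i$, with $i\geq1$. After deleting the row of $x_0^d$, the matrix of $C_M\oplus C_0^{\oplus f}$ is triangular, with determinant $\pm x_0^n$. So we can take $\Delta=x_0^{n-d}$. Since $Z$ is empty, the focal scheme is the hypersurface $x_0^{n-d}=0$, for every $f$ in the range. For instance, with $k=2$ and $n=5$, the same triple line is the focal scheme of a ruling with $f=0$ and of a ruling with $f=1$.
\end{ese}

The missing information is carried by a sheaf on the focal hypersurface. The torsion of $\cC$ is the cokernel of $\alpha$, and $\cO(-1)$ has no cohomology, so $f$ is the dimension of the space of sections of this torsion sheaf. We note in closing that Theorems \ref{thm:range}, \ref{thm:char} and \ref{thm:hyp} allow $X$ to be singular, as in \cite{MT}. For smooth hypersurfaces, we have not determined which values of $f$ strictly between the two bounds of Theorem \ref{thm:smooth} occur.

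\end{document}
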